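\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sphere}{\mathbf{S}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}_\infty}
\newcommand{\id}{\mathrm{id}}
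\newcommand{\laxtimes}{\mathbin{\vec{\times}}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Localization and $\mathrm{K}_0$ suffice to categorify every spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ramzi, Sosnilo, and Winges that
nonconnective K-theory, as a functor from stable $\infty$-categories to
spectra, has a section. The only facts about K-theory that it uses are the
localization theorem and the presentation of $\K_0$ by generators and
relations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
A basic question in categorification is which values K-theory can take.
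Khovanov asked whether $\mathbf{Q}$ occurs as a Grothendieck group
\cite{Kho16}, and Barwick, Glasman, Hoyois, Nardin, and Shah realized its
additive group by a stable $\infty$-category \cite{BGHNS19}. For symmetric
monoidal categories, Thomason had shown that all connective spectra occur
\cite{Tho95}. Ramzi, Sosnilo, and Winges settled the stable case: every
spectrum is the nonconnective K-theory of a small idempotent complete stable
$\infty$-category, which can be chosen functorially
\cite[Theorem~3.1]{RSW24}. We reprove their theorem, including the
functoriality, in the following explicit form.

\begin{thmX}[Theorem~\ref{thm:main}]\label{thmX:main}
There is a small stable $\infty$-category $\sE$ such that, for each spectrum
$M$, the pairs
\[
\big(x\in\sE,\ \phi\colon \map_\sE(x,x)\to M\big)
\]
are the objects of a small idempotent complete stable $\infty$-category
$\sC_M$ with
\[
\K(\sC_M)\simeq M.
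\]
Both $\sC_M$ and the equivalence are functorial in $M$.
\end{thmX}

We build $\sE$ by adjoining to each object $x$ a \emph{proxy}: a new object
with endomorphism spectrum $\sphere$, which receives the same maps from the
old objects as $x$ does and has no maps back to them. Replacing objects by
their proxies, we then prove two statements:
\begin{enumerate}
\item the trace $(x,\phi)\mapsto\phi(\id_x)$ is an isomorphism
$\K_0(\sC_M)\cong\pi_0M$ (Proposition~\ref{prop:K0});
\item the functor $M\mapsto\K(\sC_M)$ is exact
(Proposition~\ref{prop:exact}).
\end{enumerate}
The theorem follows at once, because exactness allows us to shift any
homotopy group into degree zero.

\subsection{}
We know of two earlier proofs. The one in \cite{RSW24} starts from the
Dundas--McCarthy theorem \cite{DM94}, which identifies $M$ with a Goodwillie
derivative of the K-theory of twisted endomorphisms. It then lifts each part
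of the formula for this derivative to categories: cofibers, suspensions, loops
(through the binary complexes of \cite{KW19}), the unit $\id\to\Omega\Sigma$,
and a mapping telescope. The second proof \cite[Theorem~1.6]{RSW25} gives
existence without functoriality. It combines the trace
$\K(\sphere)\to\sphere$ with the theorem that localizing motives form a
Dwyer--Kan localization of $\Catperf$, which again rests on binary complexes.
Hilman and Ramzi extend that proof to genuine $G$-spectra \cite{HR26}. The
argument below needs no Dundas--McCarthy theorem, topological Hochschild
homology, binary complexes or motives. It does not even use that K-theory
preserves filtered colimits.

Several of its ingredients are borrowed. The idea of letting $M$ enter through
a category of twisted endomorphisms is taken from \cite{RSW24}, which builds
on \cite{DM94}. Our twist is an $M$-valued version of the Serre functor
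\cite{BK89}, and adjoining a proxy is the one-point extension of
representation theory \cite{Rin84}. Proposition~\ref{prop:additive} is a case
of the additivity of traces \cite{May01}; the principle that a linear and
cyclic invariant is additive is discussed in \cite{HNS24}, following Kaledin.
The method of proving excision by means of a lax pullback is due to Tamme
\cite{Tam18} (see also \cite{LT19}). What we add is the choice of $\sE$ and of
the twist, for which K-theory is exact in $M$ without taking a derivative, and
the resulting reduction to $\K_0$.

\subsection{Notation}
\begin{itemize}
\item $\Spt$ is the $\infty$-category of spectra, $\sphere$ is the sphere
spectrum, and $\map$ always means a mapping spectrum.
\item The objects of $\Catperf$ are the (essentially) small idempotent
complete stable $\infty$-categories, and its morphisms are the exact functors.
\item For $\sA\in\Catperf$ we identify $\Ind(\sA)$ with
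$\Fun_{\mathrm{ex}}(\sA^{\mathrm{op}},\Spt)$, and regard $\sA$ as a full
subcategory of it.
\item A collection of objects {\bf generates} a stable $\infty$-category if
it lies in no proper stable subcategory closed under retracts.
\end{itemize}

\section{Reminder on K-theory and Verdier quotients}

A sequence $\sA\to\sB\to\sC$ in $\Catperf$ with zero composite is called a
{\bf Karoubi--Verdier sequence} if $\sA\to\sB$ and $\sB/\sA\to\sC$ are fully
faithful and the image of the latter generates $\sC$. The next theorem lists
all that we need to know about nonconnective K-theory.

\begin{thm}[{see \cite[Section~9]{BGT13}}]\label{thm:K}
The functor $\K\colon\Catperf\to\Spt$ has the following properties.
\begin{enumerate}
\item It takes Karoubi--Verdier sequences to fiber sequences.
\item The group $\K_0(\sA)=\pi_0\K(\sA)$ is naturally isomorphic to the
abelian group with generators $[a]$ for $a\in\sA$ and relations
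$[a_1]=[a_0]+[a_2]$ for the cofiber sequences $a_0\to a_1\to a_2$.
\end{enumerate}
\end{thm}

Since $[\Sigma a]=-[a]$, each element of $\K_0(\sA)$ is the class of an
object. We will also use two standard lemmas.

\begin{lem}[Eilenberg swindle]\label{lem:swindle}
Let $\sA\in\Catperf$. If the coproduct $\bigoplus_{\mathbf{N}}a$ exists in
$\sA$ for every object $a$, then $\K(\sA)\simeq0$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:K}(1), $\K$ preserves finite products, so it takes direct
sums of exact functors to sums of maps. The exact functor
$F(a)=\bigoplus_{\mathbf{N}}a$ satisfies $\id\oplus F\simeq F$. Hence the
identity of $\K(\sA)$ is null.
\end{proof}

\begin{lem}\label{lem:verdier}
Let $\sA$ be a stable subcategory of a small stable $\infty$-category $\sB$,
and let $s,t\in\sB$. Suppose that every map from an object of $\sA$ to $t$
factors through some $a\in\sA$ with $\map_\sB(s,a)\simeq0$. Then
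$\map_\sB(s,t)\to\map_{\sB/\sA}(s,t)$ is an equivalence.
\end{lem}
\begin{proof}
By \cite[Theorem~I.3.3]{NS18}, the fiber of this map is the filtered colimit
of the spectra $\map_\sB(s,a)$ over $(a\to t)\in\sA_{/t}$. Every term of the
diagram has a transition map to a zero term, so the colimit vanishes.
\end{proof}

\section{Reminder on lax pullbacks and twisted endomorphisms}

\begin{defn}
Let $p\colon\sA\to\sD$ and $q\colon\sB\to\sD$ be morphisms in $\Catperf$. The
{\bf lax pullback} is
\[
\sA\laxtimes_\sD\sB=(\sA\times\sB)\times_{\sD\times\sD}\Fun(\Delta^1,\sD)
\in\Catperf.
\]
Its objects are triples $(a,b,\alpha\colon pa\to qb)$, and its mapping spectra
are
\begin{equation}\label{eq:lax}
\map\big((a,b,\alpha),(a',b',\alpha')\big)\simeq
\map(a,a')\times_{\map(pa,qb')}\map(b,b').
\end{equation}
\end{defn}

Every object sits in a cofiber sequence
\begin{equation}\label{eq:sod}
(0,b,0)\to(a,b,\alpha)\to(a,0,0).
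\end{equation}
Accordingly $\sB\to\sA\laxtimes_\sD\sB\to\sA$ is a split Karoubi--Verdier
sequence \cite[Proposition~10]{Tam18}, and the projection to $\sA\times\sB$ is
an equivalence on K-theory. The following observation comes from the proof of
\cite[Theorem~18]{Tam18}.

\begin{lem}\label{lem:tamme}
Given a commutative square
\[
\begin{tikzcd}
\sD_0\ar[r]\ar[d] & \sD_2\ar[d,"q"]\\
\sD_1\ar[r,"p"] & \sD_3
\end{tikzcd}
\]
in $\Catperf$, put $\sL=\sD_1\laxtimes_{\sD_3}\sD_2$. Let
$j\colon\sD_0\to\sL$ be the functor induced by the square, and let
$c\colon\sL\to\sD_3$ send $(a,b,\alpha)$ to $\Cofib(\alpha)$. If
$\sD_0\xrightarrow{j}\sL\xrightarrow{c}\sD_3$ is a Karoubi--Verdier sequence,
then $\K$ takes the square to a cartesian square.
\end{lem}
\begin{proof}
We have to show that $\K$ makes the outer rectangle in
\[
\begin{tikzcd}
\sD_0\ar[r,"j"]\ar[d] & \sL\ar[r]\ar[d]
  & \sD_1\times\sD_2\ar[d,"p\times q"]\\
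\sD_3\ar[r,"\mathrm{const}"] & \Fun(\Delta^1,\sD_3)\ar[r] & \sD_3\times\sD_3
\end{tikzcd}
\]
cartesian. Via the cofiber functor, the left square extends to a map of
Karoubi--Verdier sequences which is the identity on their third term $\sD_3$.
So it becomes cartesian on K-theory. The two horizontal functors on the right
become equivalences.
\end{proof}

\begin{defn}
Let $\sA\in\Catperf$ and let $T\colon\sA\to\Ind(\sA)$ be exact. A
{\bf twisted endomorphism} is a pair $(x\in\sA,\ \phi\colon x\to Tx)$. These
form the $\infty$-category
\[
\End(\sA;T)=\sA\times_{\Ind(\sA)\times\Ind(\sA)}\Fun(\Delta^1,\Ind(\sA)),
\]
where $\sA$ maps to the product by $x\mapsto(x,Tx)$.
\end{defn}

This $\infty$-category is small, stable and idempotent complete, and the
forgetful functor to $\sA$ is exact and conservative. Composing $\phi$ with
natural transformations $T\to T'$ makes $\End(\sA;-)$ a functor to $\Catperf$;
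it classifies the cocartesian fibration $(T,x,\phi)\mapsto T$. For
$z=(x,\phi)$ and $z'=(x',\phi')$ there is a fiber sequence
\begin{equation}\label{eq:end}
\map(z,z')\longrightarrow\map(x,x')
\xrightarrow{\ f\,\mapsto\,Tf\circ\phi-\phi'\circ f\ }\map(x,Tx'),
\end{equation}
natural in $z$, $z'$ and $T$. See \cite[Proposition~II.1.5]{NS18} and
\cite[Section~2]{HNS24} for these formal properties.

\section{Categorifying a spectrum}

We now construct the $\infty$-categories $\sE$ and $\sC_M$ of
Theorem~\ref{thmX:main} and prove the following.

\begin{thm}\label{thm:main}
The functor $\sC_{(-)}\colon\Spt\to\Catperf$ of Construction~\ref{constr:CM}
satisfies
\[
\K\circ\,\sC_{(-)}\simeq\id_{\Spt}.
\]
\end{thm}

\subsection{Adjoining proxies}
The first step does not involve $M$.

\begin{defn}\label{defn:proxy}
Let $A$ be a set of objects in a stable $\infty$-category and let $x\in A$. A
{\bf proxy} for $x$ relative to $A$ is a map $u\colon x\to y$ such that
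\begin{enumerate}
\item the map $\sphere\to\map(y,y)$ given by $\id_y$ is an equivalence;
\item $\map(y,a)\simeq0$ for all $a\in A$;
\item $u_*\colon\map(a,x)\to\map(a,y)$ is an equivalence for all $a\in A$.
\end{enumerate}
When $A$ is not mentioned, we mean $A=\{x\}$.
\end{defn}

\begin{prop}\label{prop:E}
There is an $\sE\in\Catperf$ with $\K(\sE)\simeq0$ in which every object has a
proxy relative to any finite set of objects containing it.
\end{prop}
\begin{proof}
Suppose that $\sA\in\Catperf$ has countable colimits, and let $I$ be a set of
representatives for its objects. Let $\sV\subset\prod_I\Spt$ be the full
subcategory of those families $(V_x)_{x\in I}$ of $\omega_1$-compact spectra
which vanish for all but countably many $x$. As $\omega_1$-compact spectra are
countable colimits of finite ones, the formula
\[
p(V)=\bigoplus_{x\in I}V_x\otimes x
\]
defines a functor $p\colon\sV\to\sA$ preserving countable colimits. Let
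$\sA^+=\sV\laxtimes_\sA\sA$ be the lax pullback of $p$ and $\id_\sA$. It has
countable colimits, computed componentwise \cite[Lemma~8]{Tam18}. They are
preserved by the fully faithful functor $a\mapsto(0,a,0)$, which we use to
view $\sA$ as a subcategory of $\sA^+$.

For $x\in I$ let $e_x\in\sV$ be the family with $\sphere$ at $x$ and zero
elsewhere. Put $y=(e_x,x,\id_x)$ and $u=(0,\id_x)\colon x\to y$. For
$a\in\sA$, formula \eqref{eq:lax} gives
\begin{align*}
\map(y,y)&\simeq\sphere\times_{\map(x,x)}\map(x,x)\simeq\sphere,\\
\map(y,a)&\simeq0\times_{\map(x,a)}\map(x,a)\simeq0,\\
\map(a,y)&\simeq0\times_0\map(a,x)\simeq\map(a,x).
\end{align*}
So $u$ is a proxy for $x$ relative to all objects of $\sA$.

Let $\sE$ be the union of the sequence
$0\subset0^+\subset0^{++}\subset\cdots$. It is small, stable and idempotent
complete, since each stage is. A finite set of objects lies in one stage, and
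the required proxies lie in the next. Finally, a coproduct
$\bigoplus_{\mathbf{N}}x$ formed in one stage remains a coproduct in all later
stages, and hence in $\sE$. Lemma~\ref{lem:swindle} gives $\K(\sE)\simeq0$.
\end{proof}

We fix such an $\sE$ for the rest of the paper.

\begin{constr}\label{constr:CM}
The expression $\map_\Spt(\map_\sE(x',x),M)$ is exact in each of the variables
$x\in\sE^{\mathrm{op}}$, $x'\in\sE$ and $M\in\Spt$. It therefore defines an
exact functor $M\mapsto T_M$ from $\Spt$ to
$\Fun_{\mathrm{ex}}(\sE,\Ind(\sE))$ with
\begin{equation}\label{eq:serre}
\map(x,T_Mx')\simeq\map_\Spt(\map_\sE(x',x),M).
\end{equation}
We define $\sC_{(-)}\colon\Spt\to\Catperf$ by
\[
\sC_M=\End(\sE;T_M).
\]
For $M=0$ this is $\sE$, and $0\to M$ induces the exact functor
$i\colon\sE\to\sC_M$ with $i(x)=(x,0)$.

By \eqref{eq:serre}, a map $\phi\colon x\to T_Mx$ is the same as a map
$\map(x,x)\to M$. We call its value on $\id_x$ the {\bf trace} of $\phi$, or
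of the object $z=(x,\phi)$, and write $\tr(\phi)=\tr(z)\in\pi_0M$. The trace
is additive in $\phi$ and natural in $M$.
\end{constr}

Let $u\colon x\to y$ be a proxy relative to $A$. By \eqref{eq:serre}, the
three conditions of Definition~\ref{defn:proxy} imply that for every spectrum
$M$ and every $a\in A$:
\begin{itemize}
\item[(P1)] $\tr\colon\pi_0\map(y,T_My)\to\pi_0M$ is bijective;
\item[(P2)] $\map(a,T_My)\simeq0$;
\item[(P3)] $u^*\colon\map(y,T_Ma)\to\map(x,T_Ma)$ is an equivalence.
\end{itemize}
For $m\in\pi_0M$ we write $y[m]\in\sC_M$ for the object of trace $m$ provided
by (P1). In particular $y[0]\simeq i(y)$.

\subsection{The Grothendieck group}
Fix $M$ and write $T=T_M$. Let
\[
x_\bullet=(x_0\xrightarrow{f}x_1\xrightarrow{g}x_2)
\]
be a cofiber sequence in $\sE$. By the definition of $\sC_M$, a {\bf lift} of
$x_\bullet$ to a cofiber sequence
$(x_0,\phi_0)\to(x_1,\phi_1)\to(x_2,\phi_2)$ in $\sC_M$ is the same as a map
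$x_\bullet\to Tx_\bullet$, with components $(\phi_0,\phi_1,\phi_2)$, in the
stable $\infty$-category of cofiber sequences in $\Ind(\sE)$. In particular,
lifts of $x_\bullet$ can be subtracted. Recall also that a map of cofiber
sequences $(v=v\to0)\to w_\bullet$ is the same as a map $v\to w_0$.

\begin{lem}\label{lem:cyclic}
For any $\chi\colon x_1\to Tx_0$ we have $\tr(\chi\circ f)=\tr(Tf\circ\chi)$,
and $x_\bullet$ has a lift with components $(\chi\circ f,\ Tf\circ\chi,\ 0)$.
\end{lem}
\begin{proof}
Both traces are the value of $\chi\colon\map(x_0,x_1)\to M$ on $f$. The lift
is the composite $x_\bullet\to(x_1=x_1\to0)\to Tx_\bullet$ of the map
$(f,\id,0)$ and the map determined by $\chi$.
\end{proof}

\begin{lem}\label{lem:replace}
Let $z=(x,\phi)\in\sC_M$ and let $u\colon x\to y$ be a proxy. Then there is a
cofiber sequence
\[
i(w)\to z\to y[\tr(z)]
\]
in $\sC_M$ for some $w\in\sE$.
\end{lem}
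\begin{proof}
By (P3) we can write $\phi\simeq\chi\circ u$. Lemma~\ref{lem:cyclic} with
$f=u$ gives a cofiber sequence $z\to y[\tr(z)]\to i(\Cofib(u))$. Now rotate.
\end{proof}

\begin{prop}\label{prop:additive}
For every cofiber sequence $z_0\to z_1\to z_2$ in $\sC_M$ we have
$\tr(z_1)=\tr(z_0)+\tr(z_2)$.
\end{prop}
\begin{proof}
View the sequence as a lift $\Phi\colon x_\bullet\to Tx_\bullet$ with
components $(\phi_0,\phi_1,\phi_2)$.

\emph{Case 1: $\phi_0\simeq0$.} Then $\Phi$ vanishes on $(x_0=x_0\to0)$, so it
factors through the quotient $(0\to x_2=x_2)$ of $x_\bullet$. Thus there is a
$\psi\colon x_2\to Tx_1$ with $\phi_1\simeq\psi\circ g$ and
$\phi_2\simeq Tg\circ\psi$. These have the same trace by
Lemma~\ref{lem:cyclic}, applied to $g$.

\emph{Case 2: $\map(x_2,Tx_0)\simeq0$.} Then $\phi_0\simeq\chi\circ f$ for
some $\chi\colon x_1\to Tx_0$. Subtracting the lift of Lemma~\ref{lem:cyclic}
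from $\Phi$ gives a lift with components $(0,\ \phi_1-Tf\circ\chi,\ \phi_2)$.
By Case~1 and Lemma~\ref{lem:cyclic},
\[
\tr(\phi_2)=\tr(\phi_1)-\tr(Tf\circ\chi)=\tr(\phi_1)-\tr(\phi_0).
\]

\emph{The general case.} Choose a proxy $x_0\to y$ relative to $\{x_0,x_2\}$,
and let $i(w)\to z_0\to y[\tr(z_0)]$ be the sequence of
Lemma~\ref{lem:replace}. The pushout $z'$ of
$z_1\leftarrow z_0\to y[\tr(z_0)]$ sits in cofiber sequences
\[
i(w)\to z_1\to z'\qquad\text{and}\qquad y[\tr(z_0)]\to z'\to z_2.
\]
Case~1 applies to the first. By (P2), Case~2 applies to the second. Hence
$\tr(z_1)=\tr(z')=\tr(z_0)+\tr(z_2)$.
\end{proof}

\begin{prop}\label{prop:K0}
The trace induces an isomorphism $\K_0(\sC_M)\cong\pi_0M$, natural in $M$.
Moreover, the objects $i(x)$ for $x\in\sE$ generate $\sC_M$.
\end{prop}
\begin{proof}
The homomorphism is well defined by Proposition~\ref{prop:additive}, and the
objects $y[m]$ show that it is surjective. If $\tr(z)=0$, then
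Lemma~\ref{lem:replace} gives a cofiber sequence
\[
i(w)\to z\to i(y).
\]
So $[z]$ lies in the image of $\K_0(\sE)=0$, which proves injectivity. The
same sequence proves the last claim, because any object $z$ is a retract of
$z\oplus\Sigma z$, which has trace zero.
\end{proof}

\subsection{Exactness}
We now let $M$ vary. Let $M\to M'$ be a map with fiber $N$, and let
$z,z'\in\sC_M$ have underlying objects $x,x'$. We use the same letters for
their images in $\sC_{M'}$. Comparing the sequences \eqref{eq:end} for $M$ and
$M'$ gives an equivalence
\begin{equation}\label{eq:relative}
\Fib\big(\map_{\sC_M}(z,z')\to\map_{\sC_{M'}}(z,z')\big)\simeq
\Omega\map(x,T_Nx'),
\end{equation}
natural in $z$ and $z'$.

\begin{prop}\label{prop:exact}
The functor $\Spt\to\Spt$, $M\mapsto\K(\sC_M)$, is exact.
\end{prop}
\begin{proof}
It sends $0$ to $\K(\sE)\simeq0$. Given a cartesian square of spectra
$M_0\simeq M_1\times_{M_3}M_2$, put $\sD_k=\sC_{M_k}$, and let
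$N_k=\Fib(M_k\to M_3)$ for $k=1,2$. By Lemma~\ref{lem:tamme}, it is enough to
show that
\[
\sD_0\xrightarrow{\ j\ }\sL=\sD_1\laxtimes_{\sD_3}\sD_2
\xrightarrow{\ c\ }\sD_3
\]
is a Karoubi--Verdier sequence. Since $T_M$ is exact in $M$, the sequence
\eqref{eq:end} shows that each mapping spectrum of $\sD_0$ is the pullback of
the corresponding ones of $\sD_1$ and $\sD_2$ over that of $\sD_3$. So $j$ is
fully faithful by \eqref{eq:lax}. As $cj\simeq0$, we obtain a functor
$\bar c\colon\sL/\sD_0\to\sD_3$.

For $a\in\sE$ consider the objects
\[
s(a)=(i(a),0,0)\qquad\text{and}\qquad t(a)=(0,i(a),0)
\]
of $\sL$. We have $c(t(a))\simeq i(a)$, so the image of $\bar c$ generates
$\sD_3$ by Proposition~\ref{prop:K0}. It remains to prove that $\bar c$ is
fully faithful.

By Proposition~\ref{prop:K0} and \eqref{eq:sod}, the objects $s(a)$ and $t(a)$
together generate $\sL$. The cofiber sequence $t(a)\to j(i(a))\to s(a)$ shows
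that $s(a)\simeq\Sigma t(a)$ in $\sL/\sD_0$, so each of the two families
generates the quotient by itself. It therefore suffices to show, for
$a,b\in\sE$, that the second map in
\begin{equation}\label{eq:two}
\map_\sL(s(a),t(b))\longrightarrow\map_{\sL/\sD_0}(s(a),t(b))
\xrightarrow{\ \bar c\ }\map_{\sD_3}(\Sigma i(a),i(b))
\end{equation}
is an equivalence. The composite is an equivalence. Indeed, by \eqref{eq:lax}
its source is the spectrum of maps from $i(a)\to0$ to $0\to i(b)$ in
$\Fun(\Delta^1,\sD_3)$, and $\Cofib$ is left adjoint to the fully faithful
functor $d\mapsto(0\to d)$.

To see that the first map in \eqref{eq:two} is an equivalence, we check the
hypothesis of Lemma~\ref{lem:verdier}. For $z=(x,\phi)\in\sD_0$, formulas
\eqref{eq:lax} and \eqref{eq:relative} give equivalences, natural in $z$,
\begin{align}
\map_\sL(j(z),t(b))&\simeq\Omega\map(x,T_{N_2}b),\label{eq:out}\\
\map_\sL(s(a),j(z))&\simeq\Omega\map(a,T_{N_1}x).\label{eq:in}
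\end{align}
Given $z$, choose a proxy $u\colon x\to y$ relative to $\{x,a,b\}$. By (P2) we
have $\map(x,T_{M_0}y)\simeq0$, so by \eqref{eq:end} the map $u$ lifts to a
map $z\to i(y)$ in $\sD_0$. By \eqref{eq:out} and (P3), every map
$j(z)\to t(b)$ factors through $j(i(y))$. By \eqref{eq:in} and (P2), we have
$\map_\sL(s(a),j(i(y)))\simeq0$. So Lemma~\ref{lem:verdier} applies, and both
maps in \eqref{eq:two} are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F(M)=\K(\sC_M)$, an exact functor by Proposition~\ref{prop:exact}.
Composition with $\Omega^\infty$ is fully faithful on exact functors
$\Spt\to\Spt$ \cite[Corollary~1.4.2.23]{Lur17}, and $\Omega^\infty$ is
corepresented by $\sphere$. By the Yoneda lemma, the class of trace $1$ in
$\pi_0F(\sphere)$ therefore determines a natural transformation
\[
\eta_M\colon M\to F(M).
\]
It sends $m\in\pi_0M$ to the image of that class under
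$F(m\colon\sphere\to M)$, which has trace $m$. Hence $\pi_0\eta_M$ is inverse
to the isomorphism of Proposition~\ref{prop:K0}, for every $M$. Since $\eta$
is a transformation of exact functors, $\pi_n\eta_M$ is identified with
$\pi_0\eta_{\Sigma^{-n}M}$ for all $n\in\mathbf{Z}$. So $\eta$ is an
equivalence.
\end{proof}

\begin{rem}
Properties (P2) and (P3) imply that $T_M\circ T_N\simeq0$, once $T_M$ is
extended to $\Ind(\sE)$ by colimits. Indeed, $\map(a,T_MT_Nb)$ is the filtered
colimit of the spectra $\map(a,T_Mx)$ over the maps $x\to T_Nb$ with
$x\in\sE$, and each such map factors through a proxy relative to $\{x,a,b\}$.
This vanishing is what lies behind Proposition~\ref{prop:exact}. It fails for
the twist $M\otimes-$ on finite spectra, which is the one used in
\cite{RSW24}.
\end{rem}

\begin{rem}
The proof of Proposition~\ref{prop:exact} works for every functor from
$\Catperf$ to a stable $\infty$-category that takes Karoubi--Verdier sequences
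to fiber sequences. Only the computation of $\pi_0$ is specific to K-theory.
\end{rem}

{\small
\begin{thebibliography}{BGHNS19}

\bibitem[BGHNS19]{BGHNS19}
C.~Barwick, S.~Glasman, M.~Hoyois, D.~Nardin, and J.~Shah,
\emph{Categorifying rationalization}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[BGT13]{BGT13}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization
of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BK89]{BK89}
A.~I. Bondal and M.~M. Kapranov, \emph{Representable functors, Serre functors,
and mutations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1183--1205.

\bibitem[DM94]{DM94}
B.~I. Dundas and R.~McCarthy, \emph{Stable K-theory and topological Hochschild
homology}, Ann. of Math. \textbf{140} (1994), 685--701.

\bibitem[HNS24]{HNS24}
Y.~Harpaz, T.~Nikolaus, and V.~Saunier, \emph{Trace methods for stable
categories I: The linear approximation of algebraic K-theory},
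arXiv:2411.04743.

\bibitem[HR26]{HR26}
K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and
multiplicative norms on algebraic K-theory}, arXiv:2603.15873.

\bibitem[Kho16]{Kho16}
M.~Khovanov, \emph{Linearization and categorification}, Port. Math.
\textbf{73} (2016), 319--335.

\bibitem[KW19]{KW19}
D.~Kasprowski and C.~Winges, \emph{Algebraic K-theory of stable
$\infty$-categories via binary complexes}, J. Topol. \textbf{12} (2019),
442--462.

\bibitem[LT19]{LT19}
M.~Land and G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math.
\textbf{190} (2019), 877--930.

\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher Algebra}, September 2017.

\bibitem[May01]{May01}
J.~P. May, \emph{The additivity of traces in triangulated categories}, Adv.
Math. \textbf{163} (2001), 34--73.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math.
\textbf{221} (2018), 203--409.

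\bibitem[Rin84]{Rin84}
C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes
in Math. 1099, Springer, 1984.

\bibitem[RSW24]{RSW24}
M.~Ramzi, V.~Sosnilo, and C.~Winges, \emph{Every spectrum is the K-theory of a
stable $\infty$-category}, arXiv:2401.06510.

\bibitem[RSW25]{RSW25}
M.~Ramzi, V.~Sosnilo, and C.~Winges, \emph{Every motive is the motive of a
stable $\infty$-category}, arXiv:2503.11338.

\bibitem[Tam18]{Tam18}
G.~Tamme, \emph{Excision in algebraic K-theory revisited}, Compos. Math.
\textbf{154} (2018), 1801--1814.

\bibitem[Tho95]{Tho95}
R.~W. Thomason, \emph{Symmetric monoidal categories model all connective
spectra}, Theory Appl. Categ. \textbf{1} (1995), 78--118.

\end{thebibliography}
}

\end{document}
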